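\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\pp}[1]{^{\langle #1\rangle}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\lk}{lk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title[A gap in the number of empty simplices]{A gap in the number of empty simplices of polytopes and spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

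\begin{abstract}
Nagel's bound $m_{k+1}\le g_k$ for the number of empty $(k+1)$-simplices of a simplicial $2k$-sphere is sharpened to $m_{k+1}\le g_k-2$ for every sphere that is not $k$-stacked. The new bound is optimal for every $g$-vector with $g_k>k$. In all dimensions, we show that a sphere with as many empty simplices as the Billera--Lee polytope also has its graded Betti numbers. Finally, we determine all possible numbers of empty simplices of neighborly spheres.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Delta$ be a simplicial $(d-1)$-sphere, for example the boundary complex of a simplicial $d$-polytope, and let $f_i$ be its number of $i$-dimensional faces. The $h$-vector of $\Delta$ is given by
\[
h(t)=\sum_{i=0}^d h_it^i=\sum_{i=0}^d f_{i-1}t^i(1-t)^{d-i}.
\]
Its $g$-vector $\underline g$ has the entries $g_0=1$ and $g_i=h_i-h_{i-1}$ for $1\le i\le d/2$. We put $g_i=0$ if $i>d/2$. By the $g$-theorem (\cite{St} for polytopes, \cite{Ad,PP,KX} for spheres), $\underline g$ satisfies Macaulay's inequalities $0\le g_{i+1}\le g_i\pp{i}$. For each such vector, Billera and Lee \cite{BL} built a simplicial $d$-polytope $P_{BL}(\underline g)$ that realizes it.

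An \emph{empty $j$-simplex}, or missing $j$-face, of $\Delta$ is a minimal non-face with $j+1$ vertices. We write $m_j=m_j(\Delta)$ for their number. The following result was conjectured by Kalai, Kleinschmidt, and Lee \cite{Ka}. Building on \cite{MN}, Nagel proved it for polytopes (\cite{Na}, Theorem 2.3 and Corollary 4.6). The algebraic $g$-theorem extends it to spheres (cf.\ \cite{NZ}, Theorem 3.1).

\begin{theorem}[Nagel]\label{thm-nagel}
For all $j$, one has $m_j(\Delta)\le m_j(P_{BL}(\underline g))$. If $j\le\lceil d/2\rceil$, then
\[
m_j(P_{BL}(\underline g))=
\begin{cases}
g_j\pp{j}-g_{j+1}&\text{if } 1\le j<d/2,\\
g_k\pp{k}+g_k&\text{if } d=2k,\ j=k,\\
g_k&\text{if } d=2k+1,\ j=k+1.
\end{cases}
\]
\end{theorem}

Kalai \cite{Ka}, Problem 1, asked for a description of all vectors $(m_1,\ldots,m_d)$. After Theorem \ref{thm-nagel}, the next step is the following.

\begin{problem}
Which spheres attain these bounds, and which smaller values occur?
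\end{problem}

Recall that $\Delta$ is \emph{$k$-stacked} if it is the boundary of an $\R$-homology $d$-ball without interior faces of dimension less than $d-k$. If $d\ge 2k+2$, this property is equivalent to $g_{k+1}=0$ by Murai and Nevo \cite{MuN}, and to $m_{d-k}=g_k$ by Murai, Novik, and Zheng \cite{MNZ}, Corollary 1.4. If $d=2k+1$, then $g_{k+1}$ always vanishes. In this case \cite{MNZ} shows that $k$-stacked spheres satisfy $m_{k+1}=g_k$, but does not give the converse.

Smaller values were studied by Novik and Zheng \cite{NZ}. They observed that no $2$-sphere has $m_2=g_1-1$. For $2$-neighborly $4$-spheres with at least nine vertices they realized every value $0\le m_3\le g_2$ except $g_2-1$, which they left open.

In Section \ref{sec-gap} we prove that every simplicial $2k$-sphere satisfies
\[
m_{k+1}=g_k \ \text{ if it is $k$-stacked},\qquad m_{k+1}\le g_k-2\ \text{ otherwise}
\]
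(Theorem \ref{thm-main}). This settles both points. The reason for the gap is that $g_k-m_{k+1}$ is the codimension of the common radical of a family of alternating forms.

Section \ref{sec-betti} concerns spheres of any dimension. We show that equality in Theorem \ref{thm-nagel} for $j\le\lceil d/2\rceil$ forces equality for all $j$, and even for all graded Betti numbers (Theorem \ref{thm-betti}).

In Section \ref{sec-values} we construct spheres with $m_{k+1}=g_k-2$ for every $g$-vector with $g_k>k$ (Proposition \ref{prop-sharp}). We then solve Kalai's problem for neighborly spheres (Theorem \ref{thm-neighborly}). The construction also gives $k$-neighborly $(2k+1)$-polytopes without empty $(k+1)$-simplices for every $k$ (Corollary \ref{cor-polytopes}). These were known for odd $k$ and for $k=2$ \cite{NZ}.

\section{The bound in the middle dimension}\label{sec-gap}

This section contains the proof of the main result. We first fix the algebraic setting.

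\begin{notation}\label{not}
Let $K=\R$, and let $K[\Delta]=R/I$ be the Stanley--Reisner ring of $\Delta$, where $R=K[x_1,\ldots,x_n]$. It is Gorenstein. By \cite{St} and \cite{KX}, Theorem 1.3 (see also \cite{Ad,PP}), there are a linear system of parameters $\Theta$ and a linear form $\ell$ with the following property. Put
\[
S=R/(\Theta),\quad H=K[\Delta]/(\Theta)=S/J,\quad \bar S=S/(\ell),\quad G=H/\ell H=\bar S/\bar J .
\]
Then $\ell\colon H_i\to H_{i+1}$ is injective for $i<\lceil d/2\rceil$ and surjective for $i\ge\lfloor d/2\rfloor$. In particular, $\dim G_i=g_i$ for all $i$.

Graded Betti numbers $\beta_{i,j}$ are taken over the polynomial ring in the given presentation. Those of $K[\Delta]$ and $H$ agree, so $m_j=\beta_{1,j+1}(H)$. For a homogeneous ideal $I$, we denote by $I_{\le c}$ the ideal generated by its elements of degree at most $c$.
\end{notation}

The gap is a property of Gorenstein algebras over an arbitrary field.

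\begin{proposition}\label{prop-alt}
Let $H=S/J$ be an Artinian Gorenstein standard graded algebra of socle degree $2k+1\ge3$, and set $g_k=\dim H_k-\dim H_{k-1}$. Assume that $\ell\in S_1$ induces a bijection $H_k\to H_{k+1}$. For $x\in S_1$, define $T_x\colon H_k\to H_k$ by $\ell\,T_xa=xa$, and put
\[
N=\{b\in H_k \mid T_xT_yb=T_yT_xb \text{ for all } x,y\in S_1\}.
\]
Then
\[
g_k-\beta_{1,k+2}(H)=\dim H_k/N .
\]
This number is never equal to one. It is even if $\dim S_1\le3$.
\end{proposition}

\begin{proof}
The space $\Tor_1^S(H,K)_{k+2}$ is the homology of the Koszul strand
\[
\textstyle\bigwedge^2S_1\otimes H_k\to S_1\otimes H_{k+1}\to H_{k+2}.
\]
Multiplication identifies the dual of $H_i$ with $H_{2k+1-i}$. Up to sign, the dual complex is therefore
\[
\textstyle H_{k-1}\to\Hom(S_1,H_k)\to\Hom(\bigwedge^2S_1,H_{k+1}),
\]
where $a$ is sent to $(x\mapsto xa)$, and $\varphi$ is sent to $(x\wedge y\mapsto x\varphi(y)-y\varphi(x))$. The first map is injective because $H$ has no socle in degree $k-1$.

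Let $\varphi$ be a cocycle and put $b=\varphi(\ell)$. Taking $y=\ell$ gives $\varphi(x)=T_xb$. Conversely, for any $b\in H_k$, the map $\varphi(x)=T_xb$ satisfies $\varphi(\ell)=b$ and
\[
x\varphi(y)-y\varphi(x)=\ell\,(T_xT_y-T_yT_x)b .
\]
Hence the space of cocycles is isomorphic to $N$. We get $\beta_{1,k+2}(H)=\dim N-\dim H_{k-1}$, which is the asserted formula.

The symmetric form $\langle a,b\rangle=\ell ab\in H_{2k+1}\cong K$ on $H_k$ is non-degenerate. Each $T_x$ is self-adjoint because $\langle T_xa,b\rangle=xab$. Thus
\[
\omega_{x,y}(a,b):=\langle a,(T_xT_y-T_yT_x)b\rangle=\langle T_xa,T_yb\rangle-\langle T_ya,T_xb\rangle
\]
is an alternating form, and $N$ is the intersection of the radicals of these forms. The radical of an alternating form has even codimension. So either $N=H_k$, or $N$ has codimension at least two. Finally, $\omega_{x,y}$ depends linearly on the class of $x\wedge y$ in $\bigwedge^2(S_1/K\ell)$. If $\dim S_1\le3$, then $N$ is the radical of a single form.
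\end{proof}

\begin{remark}
The commutators above are those in Strassen's equations for the rank of a tensor \cite{Str}; see \cite{LO} for skew-symmetric versions. The parity statement is in the spirit of the Buchsbaum--Eisenbud structure theorem (cf.\ \cite{BH}, Section 3.4).
\end{remark}

For the case of equality we follow the plan of Murai and Nevo \cite{MuN}: we omit the generators of large degree from $I$ and show that the result defines a ball. The next lemma is a variant of Green's crystallization principle, which they use for this purpose.

\begin{lemma}\label{lem-lift}
Let $I'\subset R$ be a homogeneous ideal generated in degrees at most $c$, and let $\Theta$ be a sequence of independent linear forms. Assume that the image $J'$ of $I'$ in $S=R/(\Theta)$ satisfies $\reg J'\le c$, and that $I'\cap(\Theta)$ and $\Theta I'$ agree in degrees at most $c+1$. Then $\Theta$ is a regular sequence on $R/I'$.
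\end{lemma}

\begin{proof}
The first Koszul homology of $\Theta$ on $R/I'$ is $T=(I'\cap(\Theta))/\Theta I'$. It is the kernel of $I'/\Theta I'\to J'$. The exact sequence
\[
\Tor_1^S(J',K)\to T\otimes_SK\to I'\otimes_RK
\]
shows that $T$ is generated in degrees at most $c+1$. Hence $T=0$.
\end{proof}

We return to Notation \ref{not}.

\begin{proposition}\label{prop-regular}
Put $c=\lceil d/2\rceil$. Then $m_j=\beta_{1,j+1}(G)$ for $j<c$, and
\begin{equation}\label{eq-mc}
m_c\le\beta_{1,c+1}(G)+g_{d-c}.
\end{equation}
If equality holds and $\reg\bar J_{\le c}\le c$, then $\Theta,\ell$ is a regular sequence on $R/I_{\le c}$.
\end{proposition}

\begin{proof}
The kernel of $J/\ell J\to\bar J$ is isomorphic to $(0:_H\ell)(-1)$, so it vanishes in degrees at most $c$. This gives the first claim.

The algebra $H'=S/J_{\le c}$ agrees with $H$ up to degree $c$, and $\dim H'_{c+1}=h_{c+1}+m_c$. As $G_{c+1}=0$, the cokernel of $\ell\colon H'_c\to H'_{c+1}$ has dimension $\beta_{1,c+1}(G)$. Since $h_c-h_{c+1}=g_{d-c}$, the kernel has dimension $g_{d-c}-m_c+\beta_{1,c+1}(G)$. This proves (\ref{eq-mc}).

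Under the additional hypotheses, $\ell$ is injective on $H'_i$ for all $i\le c$. Lemma \ref{lem-lift}, applied to $J_{\le c}\subset S$ and $\ell$, shows that $\ell$ is regular on $H'$. Therefore $\reg J_{\le c}=\reg\bar J_{\le c}\le c$. Furthermore,
\[
I_{\le c}\cap(\Theta)\subset I\cap(\Theta)=\Theta I,
\]
and $\Theta I$ agrees with $\Theta I_{\le c}$ in degrees at most $c+1$. A second application of Lemma \ref{lem-lift} shows that $\Theta$ is regular on $R/I_{\le c}$.
\end{proof}

\begin{theorem}\label{thm-main}
Let $\Delta$ be a simplicial $2k$-sphere, where $k\ge1$.
\begin{itemize}
\item[(a)] One has $m_{k+1}=g_k$ if and only if $\Delta$ is $k$-stacked.
\item[(b)] If $\Delta$ is not $k$-stacked, then $m_{k+1}\le g_k-2$.
\end{itemize}
\end{theorem}

\begin{proof}
Part (b) follows from (a) and Proposition \ref{prop-alt}. A $k$-stacked $2k$-sphere has $m_{k+1}=g_k$ by \cite{MNZ}, Corollary 1.4.

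Assume now that $m_{k+1}=g_k$. We have $d=2k+1$ and $c=k+1$. Since $G_{k+1}=0$, we get $\reg\bar J\le c$. Thus $\bar J_{\le c}=\bar J$, and (\ref{eq-mc}) is an equality. The ideal $I_{\le c}$ is the Stanley--Reisner ideal of
\[
B=\{\sigma\mid \text{all subsets of $\sigma$ with at most $k+1$ elements lie in }\Delta\}.
\]
By Proposition \ref{prop-regular}, the ring $K[B]$ is Cohen--Macaulay of dimension $d+1$ with Artinian reduction $G$. Its Hilbert series is $g(t)/(1-t)^{d+1}$, where $g(t)=\sum g_it^i$.

Consider the $\Z^n$-graded exact sequence
\[
0\to M\to K[B]\to K[\Delta]\to0 .
\]
By the depth lemma, $M$ is Cohen--Macaulay of dimension $d+1$. Its Hilbert series is $t^{d+1}g(1/t)/(1-t)^{d+1}$, because $(1-t)h(t)=g(t)-t^{d+1}g(1/t)$. Put $M^\vee=\Ext_R^{n-d-1}(M,\omega_R)$. As $\Delta$ is a sphere, $\omega_{K[\Delta]}\cong K[\Delta]$ as $\Z^n$-graded modules. So dualizing gives
\[
0\to\omega_{K[B]}\to M^\vee\to K[\Delta]\to0 .
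\]
The module $M^\vee$ is Cohen--Macaulay with Hilbert series $g(t)/(1-t)^{d+1}$. Hence it is generated in degrees at most $k$. On the other hand, $\omega_{K[B]}$ has the same Hilbert series as $M$, so it vanishes in degrees at most $k+1$. It follows that $M^\vee$, like $K[\Delta]$, is generated by one element of multidegree zero. Thus $M^\vee$ is a quotient of $K[B]$, and comparing Hilbert series gives $M^\vee\cong K[B]$. Dualizing again, we obtain $M\cong\omega_{K[B]}$ as $\Z^n$-graded modules.

Let $\sigma\in B$. By Hochster's formula for local cohomology and local duality (cf.\ \cite{BH}, Chapter 5), the component of $\omega_{K[B]}$ in the squarefree degree $\sigma$ has the same dimension as $\widetilde H_{d-|\sigma|}(\lk_B\sigma;K)$. The corresponding component of $M$ is zero if $\sigma\in\Delta$ and one-dimensional otherwise. All lower homology of $\lk_B\sigma$ vanishes by Reisner's criterion. Therefore $B$ is a homology $d$-ball with boundary $\Delta$. It has the same $k$-skeleton as $\Delta$, so $\Delta$ is $k$-stacked.
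\end{proof}

As in \cite{MuN}, the ball is a geometric triangulation if $\Delta$ is polytopal.

\begin{corollary}
Let $P$ be a simplicial $(2k+1)$-polytope with at least $g_k-1$ empty $(k+1)$-simplices. Then $P$ has a triangulation all of whose faces of dimension at most $k$ are faces of $P$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm-main}, $m_{k+1}=g_k$. Let $B$ be the ball from its proof. If the convex hulls of the faces of $B$ did not form a geometric simplicial complex, there would be a minimal Radon partition $(\sigma,\tau)$ with $\sigma,\tau\in B$. Since $|\sigma|+|\tau|\le2k+3$, we may assume $|\sigma|\le k+1$. Then $\sigma$ spans a proper face of $P$, and such a face does not meet the convex hull of the remaining vertices. Hence $B$ is embedded in $P$. It contains $\partial P$ and is acyclic, so it cannot miss an interior point of $P$.
\end{proof}

\begin{example}
The free sum of two $k$-simplices and a segment is a $(2k+1)$-polytope with $g$-vector $(1,2,\ldots,2)$ and $m_{k+1}=0=g_k-2$. In contrast, Theorem \ref{thm-main} shows that every $2k$-sphere with $g_k=1$ is $k$-stacked. For spheres without empty simplices of dimension greater than $k+1$, this last fact also follows from the classification in \cite{NZ2}.
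\end{example}

\section{Maximal Betti numbers}\label{sec-betti}

Migliore and Nagel \cite{MN} showed that $P_{BL}(\underline g)$ maximizes all graded Betti numbers. We prove here that the empty simplices of dimension at most $\lceil d/2\rceil$ decide whether a sphere attains all these maxima.

We use a result of Herzog and Hibi (\cite{HH}, Example 1.1 and Corollary 1.4). Suppose that a homogeneous ideal has, in each degree, as many minimal generators as the lex-segment ideal with the same Hilbert function. Then it is componentwise linear, and the two ideals have the same graded Betti numbers.

\begin{theorem}\label{thm-betti}
For a simplicial $(d-1)$-sphere $\Delta$ with $d\ge2$ and $g$-vector $\underline g$, the following conditions are equivalent:
\begin{itemize}
\item[(a)] $m_j(\Delta)=m_j(P_{BL}(\underline g))$ for all $j\le\lceil d/2\rceil$;
\item[(b)] $m_j(\Delta)=m_j(P_{BL}(\underline g))$ for all $j$;
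\item[(c)] $\Delta$ and $P_{BL}(\underline g)$ have the same graded Betti numbers over $\R$.
\end{itemize}
\end{theorem}

\begin{proof}
Only the implication from (a) to (c) needs an argument, and we may assume $g_1>0$. Put $c=\lceil d/2\rceil$, and let $L\subset\bar S$ be the lex-segment ideal with the Hilbert function of $\bar J$. Macaulay's theorem gives, for $j\ge1$,
\[
\beta_{1,j+1}(G)\le\beta_{1,j+1}(\bar S/L)=g_j\pp{j}-g_{j+1},
\]
and the right-hand side is zero if $j>d/2$. Compare Proposition \ref{prop-regular} with the values in Theorem \ref{thm-nagel}. Condition (a) forces equality here for every $j$, and also in (\ref{eq-mc}).

By the result of Herzog and Hibi, $G$ and $\bar S/L$ have the same Betti numbers, and the ideal generated by $\bar J_c$ has a linear resolution. The latter ideal is the truncation of $\bar J_{\le c}$ at degree $c$, so $\reg\bar J_{\le c}\le c$. Proposition \ref{prop-regular} now shows that $\ell$ is regular on $S/J_{\le c}$.

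By the Koszul complex, the number $\beta_{i,i+j}$ of a module depends only on its part of degree at most $j+1$. For $j<c$ we therefore get
\[
\beta_{i,i+j}(H)=\beta_{i,i+j}(S/J_{\le c})=\beta_{i,i+j}(\bar S/\bar J_{\le c})=\beta_{i,i+j}(G)=\beta_{i,i+j}(\bar S/L).
\]
The self-duality $\beta_{i,i+j}(H)=\beta_{h_1-i,\,h_1-i+d-j}(H)$ determines the numbers with $j>d-c$. This leaves only $j=d/2$ when $d$ is even. Those numbers are determined by the others, because each sum $\sum_i(-1)^i\beta_{i,p}(H)$ depends only on the Hilbert series.

Thus (a) determines all Betti numbers in terms of $d$ and $\underline g$. Since $P_{BL}(\underline g)$ itself satisfies (a), we obtain (c).
\end{proof}

\begin{remark}
For odd $d$, one cannot replace $\lceil d/2\rceil$ by $\lfloor d/2\rfloor$ in (a). The spheres in Theorem \ref{thm-neighborly} below attain Nagel's bound for all $j\le\lfloor d/2\rfloor$.
\end{remark}

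\section{Possible values for the number of empty simplices}\label{sec-values}

It remains to see which of the values permitted by Theorem \ref{thm-main} occur. Throughout this section $d=2k+1$. A \emph{domino} is a set $\{v,v+1\}$, and a set is \emph{sparse} if it contains no domino.

As in \cite{NZ}, we change $m_{k+1}$ by bistellar flips. Suppose that the link of a $k$-face $U$ in a $2k$-sphere is the boundary $\partial V$ of an empty $k$-simplex $V$. The \emph{flip} from $U$ to $V$ replaces $U*\partial V$ by $\partial U*V$. The result is a sphere with the same $f$-vector.

\begin{proposition}\label{prop-sharp}
Let $\underline g$ be the $g$-vector of a $2k$-sphere, and assume $g_k>k$. Then some $2k$-sphere with $g$-vector $\underline g$ has $m_{k+1}=g_k-2$.
\end{proposition}

\begin{proof}
By the construction in \cite{BL}, the boundary of $P_{BL}(\underline g)$ is the boundary of a shellable $d$-ball $B$ on the vertices $1,2,\ldots$ whose $h$-vector is $\underline g$. Each facet of $B$ is the disjoint union of $\{1,2\}$ and $k$ dominoes. The facets are indexed by an order ideal of monomials, which contains all monomials of degree at most $k$ in the first two variables because $g_k>k$. This means that every such union inside $\{1,\ldots,2k+4\}$ is a facet.

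The ball $B$ has no interior $k$-faces and exactly $g_k$ interior $(k+1)$-faces. These contain $\{1,2\}$, and by Theorem \ref{thm-nagel} they are all the empty $(k+1)$-simplices of $\partial B$. Put
\begin{align*}
E&=\{4,6,\ldots,2k+2\},& V&=E\cup\{2k+4\},\\
O&=\{5,7,\ldots,2k+3\},& U&=O\cup\{3\}.
\end{align*}
The link of $E\cup\{1,2\}$ in $B$ contains the $(k-1)$-sphere $\partial U$, hence equals it. Likewise, the link of $O\cup\{1,2\}$ is $\partial V$. In particular, both faces are interior. No sparse $(k+1)$-set avoiding $\{1,2\}$ is a face of $B$. So in $\partial B$ we can flip from $E\cup\{2\}$ to $U$, and then from $O\cup\{1\}$ to $V$. Call the result $\Delta$.

Exactly two empty $(k+1)$-simplices are destroyed, namely $E\cup\{1,2\}$ and $O\cup\{1,2\}$. A new one must contain $U$ or $V$. Suppose it is $U\cup\{v\}$. Then $O\cup\{v\}$ is a face of $\Delta$ other than $U$ and $V$, hence a face of $B$. Thus $v\in V\cup\{1,2\}$. The case $v=1$ is impossible because $O\cup\{1\}$ has been removed. If $v\in E\cup\{2\}$, then $U\cup\{v\}$ is a face of $\Delta$. If $v=2k+4$, then $U\cup\{v\}$ contains the sparse non-face $\{3,5,\ldots,2k+1,2k+4\}$.

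The argument for $V\cup\{v\}$ is the same. Here $v\in U\cup\{1,2\}$. The face $E\cup\{2\}$ has been removed, the choices $v\in O\cup\{1\}$ give faces, and $v=3$ gives the sparse non-face $\{3,6,8,\ldots,2k+4\}$. Hence $m_{k+1}(\Delta)=g_k-2$.
\end{proof}

We now turn to $k$-neighborly $2k$-spheres, those in which any $k$ vertices form a face. If the number of vertices is $n=2k+2+r$, then $g_1=r$ and $g_k=\binom{r+k-1}{k}$.

Our examples lie in the boundary of a cyclic polytope, like the spheres in \cite{BL}. The use of sparse sets and of the shift $A\mapsto A+1$ is modeled on the description of triangulations of cyclic polytopes by Oppermann and Thomas \cite{OT} and Williams \cite{Wi}.

\begin{notation}\label{not-cyclic}
Let $r\ge2$ and $n=2k+2+r$. Vertices and intervals of integers are read in $\Z/n\Z$. Let $\cS$ be the set of sparse $(k+1)$-subsets of $\Z/n\Z$. For $A\in\cS$ put
\[
F_A=A\cup(A+1),\qquad s(A)=\sum_{a\in A}a\in\Z/n\Z .
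\]
We call $s(A)$ the \emph{level} of $A$ and of $F_A$, and we write $\cS_i$ for the set of all $A\in\cS$ of level $i$. By Gale's evenness condition, the sets $F_A$ are the facets of the cyclic $(2k+2)$-polytope $C$ with the vertices
\[
(\cos t,\sin t,\ldots,\cos (k+1)t,\sin (k+1)t),\qquad t=2\pi v/n .
\]
For $\cB\subset\cS$, let $\Delta(\cB)$ be the complex of all sets that lie both in some $F_A$ with $A\in\cB$ and in some $F_A$ with $A\notin\cB$. It is generated by the ridges of $C$ that separate these two kinds of facets. We use the families
\begin{align*}
\cB^*&=\{A\mid s(A)\in[-k,\lfloor n/2\rfloor-k-1]\},\\
\cB_Y&=\{A\mid s(A)\in[-k,0]\}\cup(Y\cap\cS_1)\cup\{A-1\mid A\in Y\cap\cS_0\},
\end{align*}
where $Y\subset\cS_0\cup\cS_1$.
\end{notation}

If a facet $F_{A'}$ contains $A\in\cS$, then each of its $k+1$ dominoes contains exactly one element of $A$. So $A'$ arises from $A$ by lowering some elements by one. This gives the following observation.
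\begin{itemize}
\item[$(*)$] The facets containing $A$ have levels in $[s(A)-k-1,s(A)]$. The two extreme levels are attained only by $F_{A-1}$ and $F_A$.
\end{itemize}

\begin{lemma}\label{lem-sphere}
The complex $\Delta(\cB^*)$ is the boundary of a simplicial $(2k+1)$-polytope, and each $\Delta(\cB_Y)$ is a $2k$-sphere.
\end{lemma}

\begin{proof}
The trigonometric polynomial
\[
\prod_{a\in A}\Big(\cos\frac{\pi}{n}-\cos\Big(t-\frac{(2a+1)\pi}{n}\Big)\Big)
\]
is non-negative at the vertices of $C$ and vanishes exactly at those in $F_A$. Its part of degree $k+1$ is $(-1)^{k+1}2^{-k}\cos((k+1)t-\varphi_A)$, where $\varphi_A=(2s(A)+k+1)\pi/n$. So the last two coordinates of an inner normal of $F_A$ are a fixed multiple of $(\cos\varphi_A,\sin\varphi_A)$. Since $\cB^*$ consists of $\lfloor n/2\rfloor$ consecutive levels, some vector in the last coordinate plane pairs positively with these normals for $A\in\cB^*$ and negatively with all others. The projection of $C$ along this vector has boundary complex $\Delta(\cB^*)$.

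Next, let $A\in\cS$. Suppose that $\cB$ contains all sets of the $k+1$ levels below $s(A)$ and none of the $k+1$ levels above $s(A)$, or conversely. By $(*)$, moving $A$ into or out of $\cB$ exchanges the ridges of $F_A$ that contain $A$ with those that contain $A+1$. Moreover, only one of $A$ and $A+1$ is a face at a time. Hence $\Delta(\cB)$ changes by a flip.

Using such moves we remove the positive levels from $\cB^*$, starting at the top, and reach $\cB_\emptyset$. Since $n\ge2k+4$, we may then add arbitrary sets of levels $1$ and $-k-1$.
\end{proof}

\begin{lemma}\label{lem-faces}
Let $\cB$ be $\cB^*$ or $\cB_Y$, and put $\Delta=\Delta(\cB)$.
\begin{itemize}
\item[(a)] Every set that can be covered by $k$ dominoes is a face of $\Delta$. In particular, $\Delta$ is $k$-neighborly and contains all non-sparse $(k+1)$-sets.
\item[(b)] A set $A\in\cS$ is a face of $\Delta$ if and only if exactly one of $A$ and $A-1$ lies in $\cB$. We call the face \emph{lower} if $A\in\cB$ and \emph{upper} otherwise.
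\item[(c)] A non-sparse empty $(k+1)$-simplex of $\Delta$ has the form $A\cup A'$, where $A'\in\cS$ arises from $A\in\cS$ by raising one element by one, and one of $A,A'$ is a lower face and the other an upper face.
\end{itemize}
\end{lemma}

\begin{proof}
The levels contained in $\cB$ include an interval of length at least $k+1$, and so do the levels disjoint from $\cB$. These two intervals can be chosen so that at most one level separates them at either end.

(a) Such a set $\sigma$ is a face of $C$, so it lies in some $F_A$. Since $k$ dominoes cannot cover $A$, there is an element $a\in A\setminus\sigma$. The other facet through the ridge $F_A\setminus\{a\}$ contains $\sigma$ and $A+1$. By $(*)$, its level is $s(A)+i$ with $1\le i\le k+1$. Repeating this step, we find a facet containing $\sigma$ in each of the two intervals.

(b) The condition is clearly sufficient. If $A$ and $A-1$ both lie in $\cB$, or both lie outside, then the $k$ levels between them all belong to the corresponding interval. By $(*)$, $A$ is then not a face.

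(c) Let $\sigma$ be such a simplex. By (a), it does not contain two disjoint dominoes. So it has a single run of more than one consecutive vertex, of length two or three. If the length is three, deleting the middle vertex gives $A\in\cS$ with $\sigma\subset F_A\cap F_{A-1}$. As $A\in\Delta$, part (b) yields $\sigma\in\Delta$, a contradiction. Hence $\sigma=A\cup A'$ with $A,A'$ related as stated, and $\sigma\subset F_A\cap F_{A'-1}$. If $A$ and $A'$ were both lower or both upper, then exactly one of $A$ and $A'-1$ would lie in $\cB$. Again this would give $\sigma\in\Delta$.
\end{proof}

Let $\Gamma$ be the bipartite graph on $\cS_0\cup\cS_1$ in which $A\in\cS_0$ and $A'\in\cS_1$ are adjacent if $A'$ arises from $A$ by raising one element by one. It has a convenient description by monomials.

Each $A\in\cS_e$, $e\in\{0,1\}$, has a unique lift to integers $a_0<\cdots<a_k<a_0+n$ with sum $e$. Put $c_i=a_i-a_{i-1}-2\ge0$, where $a_{-1}=a_k-n$. Then $\sum c_i=r$ and
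\[
e=(k+1)(a_0+k)+\sum_{i=1}^k(k+1-i)c_i .
\]
Thus $A\mapsto z_0^{c_0}\cdots z_k^{c_k}$ identifies $\cS_e$ with the set of monomials of degree $r$ that satisfy $\sum ic_i\equiv-e \pmod{k+1}$. Reading indices modulo $k+1$, the neighbors of $u\in\cS_1$ are the monomials $uz_{i+1}/z_i$ with $z_i\mid u$. In particular, the \emph{valency} of a vertex of $\Gamma$ is the number of variables dividing it, that is, the number of its cyclic gaps of length at least three. Sending the edge $\{u,uz_{i+1}/z_i\}$ to $u/z_i$ is a bijection onto the monomials of degree $r-1$. Hence $\Gamma$ has $\binom{r+k-1}{k}=g_k$ edges.

Call $Y\subset\cS_0\cup\cS_1$ \emph{admissible} if it contains no vertex of valency one and no two adjacent vertices of valency two. If $r=2$, we also require $Y\subset\cS_1$.

\begin{proposition}\label{prop-count}
If $Y$ is admissible, then $g_k-m_{k+1}(\Delta(\cB_Y))$ is the number of edges of $\Gamma$ that meet $Y$.
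\end{proposition}

\begin{proof}
We use Lemma \ref{lem-faces}. If $Y=\emptyset$, the lower faces are the sets with level in $[-k,0]$, and the upper faces are those with level in $[1,k+1]$. In general, each $A\in Y\cap\cS_0$ is replaced by the lower face $A-1$ of level $-k-1$. Each $A\in Y\cap\cS_1$ is replaced by the upper face $A+1$ of level $k+2$.

So a lower and an upper face have consecutive levels only if these levels are $0$ and $1$. (For $r=2$ this uses $Y\subset\cS_1$.) Thus every non-sparse empty $(k+1)$-simplex is $A\cup A'$ for an edge $\{A,A'\}$ of $\Gamma$ that misses $Y$. Conversely, for such an edge all proper subsets of $A\cup A'$ are faces. By $(*)$, every facet of $C$ containing $A\cup A'$ has level in $[-k,0]$, so $A\cup A'$ is not a face. Different edges give different simplices.

It remains to exclude a sparse empty $(k+1)$-simplex $\sigma$. The levels of its $k$-faces are $(\sum_{w\in\sigma}w)-v$ with $v\in\sigma$. They form a sparse subset of $[-k-1,k+2]$ with $k+2$ elements. Hence $\sigma$ is a progression $v_0,\ldots,v_{k+1}$ all of whose steps equal two, except that one step may equal three.

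If all steps equal two, then $\sigma\setminus\{v_0\}$ has level $k+2$ or $\sigma\setminus\{v_{k+1}\}$ has level $-k-1$. A translate of that face lies in $Y$ and has valency one. If one step equals three, then both extreme levels occur. So $Y$ contains $(\sigma\setminus\{v_{k+1}\})+1$ and $(\sigma\setminus\{v_0\})-1$. These are adjacent and have valency at most two. Both cases contradict admissibility.
\end{proof}

\begin{theorem}\label{thm-neighborly}
Let $k,r\ge1$ and $g_k=\binom{r+k-1}{k}$. There is a $k$-neighborly simplicial $2k$-sphere with $2k+2+r$ vertices and exactly $m$ empty $(k+1)$-simplices if and only if $0\le m\le g_k$ and
\[
\begin{cases}
g_k-m\text{ is even}&\text{if } r\le2,\\
g_k-m\ne1&\text{if } r\ge3.
\end{cases}
\]
\end{theorem}

\begin{proof}
The conditions are necessary by Proposition \ref{prop-alt}, since $\dim S_1=r+1$. For $r=1$ the cyclic polytope gives the only permitted value. The case $k=1$ is \cite{NZ}, Corollary 3.4. So let $k,r\ge2$. By Proposition \ref{prop-count}, we need an admissible set that meets exactly $\delta=g_k-m$ edges.

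The vertices of valency one in $\cS_1$ are the powers $z_e^r$ with $re\equiv-1\pmod{k+1}$. There is at most one of them.

\smallskip
\emph{Case 1}: Let $r=2$. All other vertices of $\cS_1$ have valency two, and the valencies in $\cS_1$ add up to $g_k$. Hence subsets of $\cS_1$ realize every even $\delta\le g_k$.

\smallskip
\emph{Case 2}: Let $r\ge3$. For each $i$, the set $\cS_1$ contains
\[
u_i=z_i^{r-1}z_j,\qquad j\equiv-1-(r-1)i .
\]
These $k+1$ monomials are distinct, and at least $k$ of them have valency two. The congruences $ri\equiv-1$ and $ri\equiv-2$ modulo $k+1$ have at most two solutions altogether. As $k+1\ge3$, we can fix an index $i$ that solves neither. Then $j\notin\{i,i+1\}$, so $u_i$ has valency two and its neighbor $w=z_i^{r-2}z_{i+1}z_j$ has valency three.

The set $\{w\}$ realizes $\delta=3$. Sets of at most two vertices of valency two in $\cS_1$ realize $\delta=0,2,4$.

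If $\cS_1$ has no vertex of valency one, put $Y_0=\{w\}$. If it has such a vertex $z_e^r$, put $Y_0=\{w,w'\}$, where $w'=z_e^{r-1}z_{e+1}$. The neighbors of $w'$ are $z_e^r$ and $z_{e-1}z_e^{r-2}z_{e+1}$, which have valencies one and three. Therefore $Y_0\cup Z$ is admissible for every set $Z\subset\cS_1$ of vertices of valency at least two. The number of edges that it meets is
\[
\delta_0+\sum_{u\in Z}\nu(u),
\]
where $\delta_0\in\{3,5\}$ and $\nu(u)$ is the number of neighbors of $u$ outside $Y_0$. For the largest choice of $Z$, all $g_k$ edges are met.

Each vertex of valency two in $\cS_1$ has $\nu\in\{1,2\}$. There are at least $k$ of them, and $\nu(u_i)=1$. So the subset sums of their $\nu$-values fill an interval $[0,t]$ with $t\ge k$. Every other vertex has $\nu\le k+1\le t+1$. Adding these vertices one at a time, the subset sums continue to fill an interval. Hence every $\delta$ with $\delta_0\le\delta\le g_k$ occurs.
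\end{proof}

\begin{remark}
For a $k$-neighborly $2k$-sphere with $n\ge2k+3$ vertices, $m_k=\binom{n-k-2}{k+1}$ and $m_j=0$ for $j\notin\{k,k+1\}$. For a neighborly sphere of odd dimension, all $m_j$ are determined by the dimension and $n$ (\cite{NZ}, Corollary 3.2). Thus Theorem \ref{thm-neighborly} completes the list of vectors $(m_1,\ldots,m_d)$ of neighborly spheres. For $k=2$, its existence part is due to Novik and Zheng \cite{NZ}, Section 6.
\end{remark}

The polytope in Lemma \ref{lem-sphere} answers \cite{NZ}, Question 4.8, for polytopes of odd dimension.

\begin{corollary}\label{cor-polytopes}
Let $k\ge1$, and let $p\ge2(k+1)$ be a multiple of $k+1$. Then there is a $k$-neighborly simplicial $(2k+1)$-polytope with $2p$ vertices all of whose empty simplices have dimension $k$.
\end{corollary}

\begin{proof}
Take $\Delta(\cB^*)$ with $n=2p$. By the preceding remark, it suffices to show $m_{k+1}=0$. The lower faces have levels in $[-k,0]$, and the upper faces have levels in $[p-k,p]$. By Lemma \ref{lem-faces}(c), an empty $(k+1)$-simplex $\sigma$ must be sparse. The levels of its $k$-faces then form a sparse $(k+2)$-subset of the union of these two intervals. This forces $k$ to be even and the levels to be
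\[
-k,-k+2,\ldots,0,\quad p-k,p-k+2,\ldots,p .
\]
Adding them gives $(k+1)\sum_{v\in\sigma}v\equiv(k/2+1)(p-k)\pmod{2p}$. Modulo $k+1$ this reads $0\equiv k/2+1$, which is false.
\end{proof}

We do not know whether all values in Theorem \ref{thm-neighborly} are attained by polytopes. For $g$-vectors that are not neighborly, Theorem \ref{thm-main} and Proposition \ref{prop-sharp} give the two largest values of $m_{k+1}$ when $g_k>k$, but the full range remains open.

\begin{thebibliography}{99}

\bibitem{Ad} K.~Adiprasito, \emph{Combinatorial Lefschetz theorems beyond positivity}, arXiv:1812.10454.

\bibitem{BL} L.~J.~Billera, C.~W.~Lee, \emph{A proof of the sufficiency of McMullen's conditions for $f$-vectors of simplicial convex polytopes}, J. Combin. Theory Ser. A \textbf{31} (1981), 237--255.

\bibitem{BH} W.~Bruns, J.~Herzog, \emph{Cohen--Macaulay rings}, revised edition, Cambridge University Press, 1998.

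\bibitem{HH} J.~Herzog, T.~Hibi, \emph{Componentwise linear ideals}, Nagoya Math. J. \textbf{153} (1999), 141--153.

\bibitem{Ka} G.~Kalai, \emph{Some aspects of the combinatorial theory of convex polytopes}, in: Polytopes: abstract, convex and computational, Kluwer, 1994, 205--229.

\bibitem{KX} K.~Karu, E.~Xiao, \emph{On the anisotropy theorem of Papadakis and Petrotou}, Algebr. Comb. \textbf{6} (2023), 1313--1330.

\bibitem{LO} J.~M.~Landsberg, G.~Ottaviani, \emph{Equations for secant varieties of Veronese and other varieties}, Ann. Mat. Pura Appl. \textbf{192} (2013), 569--606.

\bibitem{MN} J.~Migliore, U.~Nagel, \emph{Reduced arithmetically Gorenstein schemes and simplicial polytopes with maximal Betti numbers}, Adv. Math. \textbf{180} (2003), 1--63.

\bibitem{MuN} S.~Murai, E.~Nevo, \emph{On the generalized lower bound conjecture for polytopes and spheres}, Acta Math. \textbf{210} (2013), 185--202.

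\bibitem{MNZ} S.~Murai, I.~Novik, H.~Zheng, \emph{Affine stresses, inverse systems, and reconstruction problems}, arXiv:2306.09816.

\bibitem{Na} U.~Nagel, \emph{Empty simplices of polytopes and graded Betti numbers}, Discrete Comput. Geom. \textbf{39} (2008), 389--410; arXiv:math/0512297.

\bibitem{NZ} I.~Novik, H.~Zheng, \emph{Missing faces of neighborly and nearly neighborly polytopes and spheres}, arXiv:2505.20699.

\bibitem{NZ2} I.~Novik, H.~Zheng, \emph{Simplicial spheres with $g_k=1$}, arXiv:2601.10072.

\bibitem{OT} S.~Oppermann, H.~Thomas, \emph{Higher dimensional cluster combinatorics and representation theory}, arXiv:1001.5437.

\bibitem{PP} S.~A.~Papadakis, V.~Petrotou, \emph{The characteristic 2 anisotropicity of simplicial spheres}, arXiv:2012.09815.

\bibitem{St} R.~P.~Stanley, \emph{The number of faces of a simplicial convex polytope}, Adv. Math. \textbf{35} (1980), 236--238.

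\bibitem{Str} V.~Strassen, \emph{Rank and optimal computation of generic tensors}, Linear Algebra Appl. \textbf{52/53} (1983), 645--685.

\bibitem{Wi} N.~J.~Williams, \emph{Quiver combinatorics for higher-dimensional triangulations}, arXiv:2112.09189.

\end{thebibliography}

\end{document}
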